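\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Symmetry and decay of Whitham solitary waves]{A short proof of symmetry and decay for solitary waves of the Whitham equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q53, 35B06, 35B40, 45K05}
\keywords{Whitham equation; solitary waves; highest wave; symmetry; exponential decay.}

\begin{abstract}
We give a short, elementary proof of the theorem of Bruell, Ehrnstr\"om and Pei that supercritical solitary waves of the Whitham equation are symmetric, have a single crest and decay exponentially. The equation is evaluated at extreme points, and no resolvent kernel is needed. No restriction is placed on the height of the wave. In particular, the proof covers cusped waves, for which the original argument is known to be incomplete.
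\end{abstract}
\maketitle

\section{Introduction}

Long gravity waves of small amplitude on shallow water are classically modeled by the Korteweg--de Vries equation, which retains two Taylor terms of the linear phase speed of the Euler equations. Whitham \cite{W} proposed to retain the whole phase speed. In normalized variables this gives the \emph{Whitham equation}
\begin{equation}\label{whitham}
u_t+2uu_x+K*u_x=0,\qquad
\int_\R K(x)e^{-ix\xi}\dd x=\Big(\frac{\tanh\xi}{\xi}\Big)^{\frac12}.
\end{equation}

\medskip

This note concerns the shape of its solitary waves $u=\phi(x-ct)$ with supercritical speed $c>1$. The main theorem of Bruell, Ehrnstr\"om and Pei \cite[Theorem~4.4]{BEP} states that such a wave is symmetric about a single crest, from which it decreases exponentially. It is the counterpart of a theorem of Craig and Sternberg \cite{CS} for the Euler equations. The proof in \cite{BEP} passes to a resolvent kernel $H_c$, which is analyzed by Paley--Wiener theory and complete monotonicity. Following Bona and Li \cite{BL}, it establishes algebraic decay, then exponential decay by an induction on moments, and then a better rate. Symmetry is obtained from the integral form of the method of moving planes \cite{CLO}. We show that the resolvent kernel and all these norm estimates can be dispensed with.

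\medskip

The height $\frac c2$ plays a special role. Besides small \cite{EGW} and large \cite{TWW,ENW} smooth solitary waves, the equation has a highest solitary wave, with a cusp at this height \cite{TWW}. Truong, Wahl\'en and Wheeler \cite[Section~2.2]{TWW} point out that the symmetry proof in \cite{BEP} relies on the unstated condition $\sup\phi<\frac c2$, and Bruell and Pei \cite[Section~1]{BP} note that it fails for a highest wave unless the highest crest is assumed to be unique. Their own theorem for periodic waves assumes $\phi\le\frac c2$, with equality at most once per period. Arnesen \cite{A} extended the method of \cite{BEP} to a class of equations and found the exact decay rate. His symmetry theorem has a Lipschitz hypothesis which here reads $\sup\phi<\frac c2$.\footnote{We refer to Theorem~1.3 of the arXiv version. A remark there invokes the touching lemma to remove the hypothesis for quadratic nonlinearities, but that lemma gives no strict inequality on the plane itself, which is where the difficulty lies.} Pei \cite{P} treated the Degasperis--Procesi equation, including its peaked waves, and shortened the argument of Bona and Li. We prove the theorem as stated in \cite{BEP}, with no hypothesis on the height or on the crests. The bound $\phi\le\frac c2$ is part of the conclusion.

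\medskip

The note is organized as follows. Section~\ref{S:pre} lists three properties of $K$ due to Ehrnstr\"om and Wahl\'en \cite{EW}, which are the only results we quote. In Section~\ref{S:decay} decay is proved by comparison with an exponential, a standard device for elliptic equations. Section~\ref{S:sym} contains the main theorem. We keep the moving planes of Aleksandrov \cite{Al} and Serrin \cite{S}, but argue at a negative minimum, as in the direct method of Chen, Li and Li \cite{CLL}, and work with $K$ itself, as in \cite{BP}. The step which appears to be new is the second half of Lemma~\ref{touching}, where Fatou's lemma shows that the plane cannot reach a point of height $\frac c2$ unless the wave is symmetric about it. For completeness, Section~\ref{S:steady} recovers the remaining result of \cite{BEP}, that symmetric solutions are traveling waves.

\section{Preliminaries}\label{S:pre}

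After one integration, the equation for the profile $\phi$ becomes
\begin{equation}\label{steady}
\phi\,(c-\phi)=K*\phi .
\end{equation}
\emph{A supercritical solitary wave is a continuous function $\phi\colon\R\to\R$, not identically zero, which tends to zero at $\pm\infty$ and satisfies \eqref{steady} pointwise with $c>1$.} Translates and reflections of such a wave are again such waves. We write $a\lesssim b$ if $a\le Cb$ for a positive constant $C$.

By \cite[Propositions 2.1, 2.4 and 2.23]{EW}, the kernel has the following properties.
\begin{itemize}
\item[(K1)] $K$ is even and positive, and it is strictly decreasing on $(0,\infty)$.
\item[(K2)] $K(x)-(2\pi|x|)^{-1/2}$ extends to a real-analytic function on $\R$.
\item[(K3)] For fixed $n\ge0$ and $s\in(0,\frac\pi2)$, one has $|K^{(n)}(x)|\lesssim e^{-s|x|}$ for $|x|\ge1$.
\end{itemize}
From (K2) and (K3) we read off
\begin{equation}\label{bounds}
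K(x)\lesssim|x|^{-\frac12},\qquad |K''(x)|\lesssim|x|^{-\frac52}\qquad\text{for all }x\ne0 .
\end{equation}
They also show that the Fourier transform of $K$ is holomorphic for $|\operatorname{Im}\xi|<\frac\pi2$. We may therefore put $\xi=0$ and $\xi=i\delta$ in \eqref{whitham}, and obtain
\begin{equation}\label{moments}
\int_\R K(x)\dd x=1,\qquad
\int_\R K(x)e^{\delta x}\dd x=\Big(\frac{\tan\delta}{\delta}\Big)^{\frac12}
\quad\text{for }0<\delta<\tfrac\pi2 .
\end{equation}

\section{Decay of solitary waves}\label{S:decay}

By \eqref{moments}, exponentials are eigenfunctions of convolution with $K$. They can thus serve as barriers.

\begin{thm}[Exponential decay]\label{decay}
Let $\phi$ be a supercritical solitary wave, and let $\delta\in(0,\frac\pi2)$ satisfy $\kappa:=\sqrt{\tan(\delta)/\delta}<c$. Then
\[
e^{\delta|\cdot|}\phi\in L_1(\R)\cap L_\infty(\R).
\]
\end{thm}

\begin{proof}
Choose $R$ such that $c-\phi>\kappa$ on $[R,\infty)$, and put $h(x)=\|\phi\|_\infty e^{\delta(R-x)}$. Then $K*h=\kappa h$, and $|\phi|\le h$ on $(-\infty,R]$. If $|\phi|-h$ were positive somewhere, it would attain a maximum $M>0$ at some $x>R$. Since $\kappa\ge1$, we would get the contradiction
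\[
\kappa|\phi(x)|<(c-\phi(x))|\phi(x)|\le \big(K*(h+M)\big)(x)=\kappa h(x)+M\le\kappa|\phi(x)| .
\]
Hence $|\phi|\le h$. The same argument applies to $\phi(-\cdot)$, so $e^{\delta|\cdot|}\phi$ is bounded. It is integrable because $\delta$ may be increased slightly.
\end{proof}

\begin{remark}
As $c>1$, every small $\delta$ is admissible. The exponent $\delta_c$ in \cite[Lemma~3.2 and Proposition~3.13]{BEP} is chosen subject to the same condition $\kappa<c$, so the rate given there is recovered in full.
\end{remark}

\section{Symmetry of solitary waves}\label{S:sym}

Let $\phi$ be a supercritical solitary wave. To compare it with its reflection about $\lambda\in\R$, set
\[
v_\lambda(x)=\phi(\lambda+x)-\phi(\lambda-x),\qquad
q_\lambda(x)=c-\phi(\lambda+x)-\phi(\lambda-x).
\]
Subtracting \eqref{steady} at $\lambda-x$ from \eqref{steady} at $\lambda+x$ gives $q_\lambda v_\lambda=K*v_\lambda$. Since $v_\lambda$ is odd, this means that
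\begin{equation}\label{reflect}
q_\lambda(x)v_\lambda(x)=\int_0^\infty\big[K(y-x)-K(y+x)\big]v_\lambda(y)\dd y .
\end{equation}
For $x>0$ the bracket is positive by (K1), and its integral over $y>0$ equals $\int_{-x}^xK$.

The coefficient $q_\lambda$ vanishes at the origin when $\phi(\lambda)=\frac c2$, and we begin with a bound at such points. For even, monotone waves it is part of \cite[Theorem~5.4]{EW}; see also \cite{EMV}. We borrow from there the use of second differences of $K$, which turns out to require neither symmetry nor monotonicity.

\begin{lem}\label{root}
If $\phi(\lambda)=\frac c2$, then $|\phi(\lambda+x)-\frac c2|\lesssim|x|^{\frac12}$ for all $x\in\R$.
\end{lem}

\begin{proof}
Put $\psi=\frac c2-\phi(\lambda+\cdot)$. By \eqref{steady}, the function $\psi^2-K*\psi$ is constant. As $\psi(0)=0$, it follows that
\begin{equation}\label{second}
\psi(x)^2+\psi(-x)^2=\int_\R D_x(y)\psi(y)\dd y,
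\end{equation}
where $D_x(y)=K(y+x)+K(y-x)-2K(y)$. Using \eqref{bounds}, with Taylor's formula in the region $|y|\ge2|x|$, we have for $x\neq0$ that
\begin{equation}\label{Dx}
\int_\R|D_x(y)|\Big(1+\frac{|y|}{|x|}\Big)\dd y
\lesssim\int_0^{3|x|}y^{-\frac12}\dd y+|x|\int_{2|x|}^\infty y^{-\frac32}\dd y
\lesssim|x|^{\frac12}.
\end{equation}
Let $\e>0$. The function $\psi(y)^2/(|y|+\e)$ vanishes at the origin and at infinity, so it attains its maximum $M_\e$ at some $x\ne0$. For every $y$ we then have
\[
|\psi(y)|\le|\psi(x)|\Big(\frac{|y|+\e}{|x|+\e}\Big)^{\frac12}\le|\psi(x)|\Big(1+\frac{|y|}{|x|}\Big).
\]
Now \eqref{second} and \eqref{Dx} give $\psi(x)^2\le C|\psi(x)||x|^{1/2}$, with $C$ depending only on $K$. Thus $M_\e\le C^2$, and we let $\e\to0$.
\end{proof}

The first conclusion of the next lemma is the touching lemma of \cite{EW,BEP}. The second comes from a Hopf-type argument; compare the boundary point lemma for periodic waves in \cite{BP}.

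\begin{lem}[Touching lemma up to the plane]\label{touching}
If $v_\lambda\ge0$ on $(0,\infty)$ and $v_\lambda\not\equiv0$, then
\[
v_\lambda>0\ \text{ on }(0,\infty)\qquad\text{and}\qquad\phi(\lambda)<\tfrac c2 .
\]
\end{lem}

\begin{proof}
For $x>0$ the right-hand side of \eqref{reflect} is positive, so $v_\lambda(x)>0$ and $q_\lambda(x)>0$. Letting $x\to0$ gives $\phi(\lambda)\le\frac c2$.

Suppose that $\phi(\lambda)=\frac c2$. By Lemma~\ref{root}, $q_\lambda(x)\lesssim\sqrt x$ and $v_\lambda(x)\lesssim\sqrt x$ for $x>0$. Dividing \eqref{reflect} by $x$ and applying Fatou's lemma, we find
\[
0<2\int_0^\infty|K'(y)|v_\lambda(y)\dd y
\le\liminf_{x\searrow0}\frac{q_\lambda(x)v_\lambda(x)}{x}
\lesssim\liminf_{x\searrow0}\frac{v_\lambda(x)}{\sqrt x}<\infty .
\]
So the integral is finite, and $v_\lambda(y)\gtrsim\sqrt y$ for small $y>0$. But $|K'(y)|\gtrsim y^{-3/2}$ for small $y>0$ by (K2). The integrand is therefore $\gtrsim y^{-1}$ near the origin, a contradiction.
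\end{proof}

We can now prove the main theorem.

\begin{thm}[Symmetry and monotonicity]\label{main}
Every supercritical solitary wave $\phi$ is symmetric about some $\lambda_0\in\R$, is strictly decreasing on $[\lambda_0,\infty)$, and decays exponentially as in Theorem~\ref{decay}. Moreover $0<\phi\le\frac c2$, and the inequality
\begin{equation}\label{plane}
\phi(x)\ge\phi(2\lambda-x)\qquad\text{for all }x>\lambda
\end{equation}
holds if and only if $\lambda\le\lambda_0$.
\end{thm}

\begin{proof}
Let $\Lambda$ be the set of $\lambda$ for which \eqref{plane} fails, that is, for which $v_\lambda$ takes a negative value on $(0,\infty)$. It is not empty, for otherwise $\phi$ would be nondecreasing, and hence zero.

Let $\lambda\in\Lambda$. Since $v_\lambda$ vanishes at $0$ and at infinity, it attains its negative minimum over $[0,\infty)$ at some $x_\lambda>0$. By \eqref{reflect}, $q_\lambda(x_\lambda)v_\lambda(x_\lambda)\ge v_\lambda(x_\lambda)\int_{-x_\lambda}^{x_\lambda}K$. As $v_\lambda(x_\lambda)<0$, we obtain
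\begin{equation}\label{key}
c-2\phi(\lambda-x_\lambda)<q_\lambda(x_\lambda)\le\int_{-x_\lambda}^{x_\lambda}K(y)\dd y\le1 .
\end{equation}
Choose $R$ such that $2\phi\le c-1$ on $(-\infty,-R]$. Then \eqref{key} forces
\[
0<x_\lambda<\lambda+R\qquad\text{for all }\lambda\in\Lambda .
\]
In particular $\lambda_0:=\inf\Lambda$ is finite, and $v_{\lambda_0}\ge0$ on $(0,\infty)$ by continuity.

The same bound lets us choose $\lambda_n\in\Lambda$ with $\lambda_n\to\lambda_0$ and $x_{\lambda_n}\to x_0\in[0,\infty)$. If $x_0>0$, then $v_{\lambda_0}$ has a zero in $(0,\infty)$, namely $x_0$. If $x_0=0$, then \eqref{key} gives $\phi(\lambda_0)\ge\frac c2$. In both cases Lemma~\ref{touching} shows that $v_{\lambda_0}\equiv0$. Thus $\phi$ is symmetric about $\lambda_0$.

For $\lambda<\lambda_0$ we have $v_\lambda\ge0$ on $(0,\infty)$. Also $v_\lambda\not\equiv0$, because a function with two axes of symmetry is periodic. By Lemma~\ref{touching}, $v_\lambda>0$ on $(0,\infty)$ and $\phi(\lambda)<\frac c2$. Given $a<b\le\lambda_0$, the choice $\lambda=\frac{a+b}2$ yields $\phi(a)<\phi(b)$. This proves strict monotonicity, and with it $0<\phi\le\frac c2$. Finally, for $\lambda>\lambda_0$ the inequality \eqref{plane} fails at $x=2\lambda-\lambda_0$.
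\end{proof}

\begin{remark}
If one assumes $\sup\phi<\frac c2$, then Lemma~\ref{root} and the Fatou argument can be omitted. The proof of symmetry then uses only (K1) and $\int_\R K=1$.
\end{remark}

\section{Steadiness of symmetric waves}\label{S:steady}

The following is \cite[Theorem~5.1]{BEP}, without its hypothesis of uniqueness with respect to initial data. The principle is due to Ehrnstr\"om, Holden and Raynaud \cite{EHR}. We claim no novelty for the proof; see \cite{P} for a direct argument in the case of the Degasperis--Procesi equation.

\begin{thm}
Let $u$ be a classical solution of \eqref{whitham} such that $u(t,x)=u(t,2\lambda(t)-x)$ for all $t\ge0$ and $x\in\R$, where $\lambda$ is of class $C^1$. Then $u$ is a traveling wave.
\end{thm}

\begin{proof}
The function $U(t,y)=u(t,\lambda(t)+y)$ is even in $y$ and satisfies
\[
U_t=\dot\lambda U_y-2UU_y-K*U_y .
\]
The left-hand side is even in $y$ and the right-hand side is odd, so both vanish. Hence $U(t,y)=\phi(y)$ for some $\phi$, and $\dot\lambda(t)\phi'=2\phi\phi'+K*\phi'$ is independent of $t$. So either $\phi$ or $\dot\lambda$ is constant, and in both cases $u(t,x)=\phi(x-\lambda(t))$ is a traveling wave.
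\end{proof}

\end{document}
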